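\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Lb}{\underline{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Supercritical Maxwell-Klein-Gordon]{\bf $\epsilon$-regularity and the blow-up rate of critical norms for the energy-supercritical Maxwell-Klein-Gordon equations with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large smooth solutions of the Maxwell-Klein-Gordon equations in $n\ge5$ space dimensions which are invariant under a group acting transitively on spheres. A singularity can form only if the scale-invariant energy in its backward light cone exceeds a fixed constant, on logarithmic average. No bound on a critical norm is assumed. It follows that at a singularity the critical Sobolev norm grows at least like $|\log(T-t)|^{1/2}$, and that the critical Lebesgue norm also tends to infinity. In the massless case a blow-up time is bounded in terms of the energy and the support of the data. The proof combines a Morawetz estimate with the propagation of regularity for ingoing waves.
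\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent On $\R^{1+n}$ with the metric $\mathrm{diag}(-1,1,\dots,1)$ we study
\begin{align}
\label{1} \partial^\mu F_{\mu\nu}&=\im(\phi\,\overline{D_\nu\phi})\,,\\
\label{2} D^\mu D_\mu\phi&=m^2\phi+\lambda|\phi|^2\phi\,,
\end{align}
where $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $D_\mu=\partial_\mu-iA_\mu$ and $m,\lambda\ge0$. The Maxwell-Klein-Gordon system is the case $\lambda=0$. The sign in (\ref{1}) is the one for which the conserved energy $E_0=\int e\,dx$ has the nonnegative density
$$e=\tfrac12\big(|D\phi|^2+|F|^2+m^2|\phi|^2+\tfrac\lambda2|\phi|^4\big),\qquad |D\phi|^2=\sum_\mu|D_\mu\phi|^2,\quad |F|^2=\sum_{\mu<\nu}F_{\mu\nu}^2 .$$
For $m=0$ the system is invariant under $(A,\phi)\mapsto\rho(A,\phi)(\rho t,\rho x)$. The critical Sobolev exponent is $\frac n2-1$, so the energy is supercritical exactly for $n\ge5$.

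Large solutions of the Maxwell-Klein-Gordon system are global for $n\le4$. In three dimensions this is due to Eardley and Moncrief \cite{EM} for smooth data. For finite energy data it is due to Klainerman and Machedon \cite{KM} in Coulomb gauge and to Selberg and Tesfahun \cite{ST} in Lorenz gauge. The case $n=4$ was settled by Oh and Tataru \cite{OT} and by Krieger and L\"uhrmann \cite{KL}. In higher dimensions Pecher \cite{P} proved local well-posedness in Lorenz gauge for $s>\frac n2-\frac34$, and Rodnianski and Tao \cite{RT} proved global regularity for small critical norm and $n\ge6$. These results leave open what has to happen when a large solution in dimension $n\ge5$ ceases to exist.

For supercritical scalar wave equations, a radial solution with bounded critical Sobolev norm is global. This was shown by Kenig and Merle \cite{KeM}, Killip and Visan \cite{KV}, and Duyckaerts, Kenig and Merle \cite{DKM}, in various dimensions. Duyckaerts and Roy \cite{DR} proved in three dimensions that the norm tends to infinity at a singularity. These proofs use concentration compactness and give no rate. A logarithmic rate for certain Schr\"odinger equations is due to Merle and Rapha\"el \cite{MR}. Singularities do occur for defocusing wave equations, see Tao \cite{T}, Shao, Wei and Zhang \cite{SWZ}, and Cadiot, Ionescu and Palasek \cite{CIP}.

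We prove a regularity criterion for (\ref{1}),(\ref{2}) which involves only the energy, in the spirit of Caffarelli, Kohn and Nirenberg \cite{CKN}. The statements about critical norms follow from it.

Throughout, $n\ge5$ and $G\subset O(n)$ is a compact group acting transitively on $S^{n-1}$. We take $G$-invariant data
\begin{equation}\label{3}
(\phi,D_t\phi)(0)=(\phi_0,\phi_1),\quad (b,\partial_tb)(0)=(b_0,b_1)\quad\text{in } H^\infty=\textstyle\bigcap_kH^k,
\end{equation}
where $b=(A_1,\dots,A_n)$, and $b_0,b_1$ are tangent to the spheres $|x|=r$. For invariant fields this tangency is the Coulomb condition, and $A_0$ is then determined by Gauss' law. The resulting smooth solution on its maximal interval $[0,T)$ (Proposition \ref{local}) is called a \emph{symmetric solution}.

The choice $G=O(n)$ gives spherical symmetry, where $b=0$. For $G=U(n/2)$ or $Sp(n/4)$ the class contains magnetic fields and electromagnetic radiation. Our statements are gauge invariant. In particular they hold in Lorenz gauge, which is reached by solving a linear wave equation on $[0,T)$.

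\begin{theorem}\label{T1}
There is $\epsilon=\epsilon(n,G,\lambda)>0$ with the following property. For a symmetric solution with $T<\infty$ let
$$\mathcal E(s)=s^{4-n}\int_{|x|<s}e(T-s,x)\,dx .$$
Then
\begin{equation}\label{4}
\liminf_{\rho\to0}\ \frac1{|\log\rho|}\int_\rho^T\mathcal E(s)\,\frac{ds}s\ \ge\ \epsilon .
\end{equation}
In particular $\limsup_{s\to0}\mathcal E(s)\ge\epsilon$.
\end{theorem}

\begin{theorem}\label{T2}
There is $c=c(n,G,\lambda)>0$ such that every symmetric solution with $T<\infty$ satisfies, for all $t$ sufficiently close to $T$,
\begin{equation}\label{5}
\int\frac{e(t,x)}{(T-t+|x|)^{n-4}}\,dx\ \ge\ c\,|\log(T-t)| .
\end{equation}
If $\lambda=0$, then for these $t$ and in any gauge
\begin{align}
\label{6}\|(D\phi,F)(t)\|_{\dot H^{\frac n2-2}}&\ge c\,|\log(T-t)|^{\frac12},\\
\label{7}\|(D\phi,F)(t)\|_{L^{\frac n2}}&\ge c\,|\log(T-t)|^{\frac2n}.
\end{align}
\end{theorem}

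\begin{theorem}\label{T3}
Let $m=0$ and let the data (\ref{3}) be supported in $|x|\le R$. Then either $T=\infty$ or $T\le\max\big(2R,\,CE_0^{1/(n-4)}\big)$, where $C=C(n,G,\lambda)$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item By Theorem \ref{T2}, a symmetric Maxwell-Klein-Gordon solution is global if $\|(D\phi,F)(t)\|_{L^{n/2}}$ stays bounded along a single sequence $t\to T$. Theorem \ref{T1} excludes blow-up by concentration at scales much smaller than $T-t$ with $\mathcal E(s)\to0$.
\item The logarithm in (\ref{4}) is the self-similar rate and cannot be improved for the family (\ref{1}),(\ref{2}). For $n=9$, $m=0$, $\lambda=1$, the real radial solution of \cite[Theorem 1.1]{CIP} is a symmetric solution with $A=0$. It blows up, and $\mathcal E(s)$ is periodic in $\log s$.
\item These results fall short of deciding global regularity. We do not determine whether symmetric solutions with $\lambda=0$ can blow up, and we prove nothing without symmetry. Symmetry is used in Lemma \ref{ingoing} and also in the Morawetz estimate. For a general field, the trace of the stress tensor contains the magnetic energy with the factor $4-n<0$.
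\end{enumerate}

The energy lies $\frac n2-2$ derivatives below the critical regularity, so its smallness does not allow a perturbative argument. Only ingoing waves need to be smooth, however. Their regularity propagates by one-dimensional estimates, however rough the outgoing waves are, and the Morawetz estimate prevents rough energy from staying at the origin. We combine these facts in a compactness and iteration scheme like the one used by Lin \cite{L} for the Navier-Stokes equations. The use of characteristic energy fluxes for symmetric fields goes back at least to Christodoulou and Tahvildar-Zadeh \cite{CT}.

Section 2 puts the equations in null form. Section 3 contains the local theory and states a criterion at a single scale (Theorem \ref{T4}). Section 4 provides three preliminary estimates, and Section 5 proves Theorem \ref{T4}. The main theorems are deduced in Section 6. Constants depend on $n,G,\lambda$ unless stated otherwise.

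\section{Null structure}

\noindent{\bf The equations.} Let $\mathcal V$ be the finite-dimensional space of invariant real 1-forms on $S^{n-1}$. Invariant functions on the sphere are constant. Hence the pointwise scalar product of two elements of $\mathcal V$ is constant, and every element is coclosed. The operator $d^*d$ is symmetric on $\mathcal V$, with eigenvalues of the form $(\ell+1)(\ell+n-3)$, $\ell\in\{1,2,\dots\}$, see \cite{IT}.

An invariant pair has the form $\phi=\phi(t,r)$, $A=A_0\,dt+A_r\,dr+a(t,r)$ with $a\in\mathcal V$. In Coulomb gauge $A_r=0$ and $|b|=|a|/r$. We shall also use gauge transformations depending on $(t,r)$. Put
$$\kappa=\tfrac{n-1}2,\quad \psi=r^\kappa\phi,\quad\chi=r^{\kappa-1}a,\quad\Psi=(\psi,\chi),\quad E=F_{r0},\quad Q=r^{2\kappa}E,$$
$$u=t-r,\quad v=t+r,\quad L=D_t+D_r,\quad\Lb=D_t-D_r .$$
On gauge invariant quantities, such as $\chi$ and $Q$, we have $L=2\partial_v$ and $\Lb=2\partial_u$. On $\psi$ we have $[\Lb,L]=2iE$. Equations (\ref{1}),(\ref{2}) become
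\begin{align}
\label{8}\Lb L\psi&=-\big(\kappa(\kappa-1)r^{-2}+m^2+r^{-2\kappa}(|\chi|^2+\lambda|\psi|^2-iQ)\big)\psi,\\
\label{9}\Lb L\chi&=-\big(r^{-2}((\kappa-1)(\kappa-2)+d^*d)+r^{-2\kappa}|\psi|^2\big)\chi,\\
\label{10}LQ&=\im(\psi\overline{L\psi}),\qquad\Lb Q=-\im(\psi\overline{\Lb\psi}).
\end{align}
We write the terms containing $r^{-2}$ as $-r^{-2}\mathsf M\Psi$. The symmetric matrix $\mathsf M$ has eigenvalues $\nu(\nu-1)\ge2$ with $\nu=\kappa+\ell$, $\ell\in\{0,1,\dots\}$. Fix an integer $J$ with $J\ge\nu+4$ for all these $\nu$.

\medskip
\noindent{\bf Energy and momentum.} Define
$$I=|L\Psi|^2,\qquad O=|\Lb\Psi|^2,\qquad h=I+O+2P,$$
$$P=r^{-2}\langle\mathsf M\Psi,\Psi\rangle+m^2|\psi|^2+r^{-2\kappa}\big(Q^2+|\psi|^2|\chi|^2+\tfrac\lambda2|\psi|^4\big).$$
Let $-S$ be the derivative of $P$ in $r$ at fixed $\Psi,Q$. Then
\begin{equation}\label{11}
S\ge\tfrac2r\,(P-m^2|\psi|^2)\ge0 .
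\end{equation}
Multiply (\ref{8}),(\ref{9}) by $L\Psi$, and multiply the corresponding equations for $L\Lb\Psi$ by $\Lb\Psi$. Using (\ref{10}) we get $\Lb I+LP=-S$ and $LO+\Lb P=S$. Thus
\begin{align}
\label{12}\partial_th+\partial_r(O-I)&=0,\\
\label{13}\partial_t(O-I)+\partial_r(I+O-2P)&=2S .
\end{align}
Put $H(t,R)=\int_0^Rh(t,r)\,dr$. Expanding $D_r\psi$ and $\partial_r\chi$ gives
\begin{equation}\label{14}
H(t,R)=\frac4{|S^{n-1}|}\int_{|x|<R}e\,dx+2\kappa R^{n-2}|\phi(t,R)|^2+2(\kappa-1)R^{n-4}|a(t,R)|^2 .
\end{equation}
Since $H$ increases in $R$ and $\phi,b\in L^2$, it follows that $H\le CE_0$. By (\ref{12}),
\begin{equation}\label{15}
\partial_vH=I+P,\qquad\partial_uH=-(O+P).
\end{equation}
So $H$ decreases in time along ingoing rays. Moreover, consider a null segment in the cone $\{v\le t_0,\ t\ge t_0-R\}$. Its flux, $\int(I+P)\,dv$ or $\int(O+P)\,du$, is at most $H(t_0-R,R)$.

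\section{Local well-posedness}

An invariant vector field tangent to the spheres is divergence free, and $\Delta$ preserves the class of these fields. With $\pi=D_t\phi$, the system in Coulomb gauge therefore reads
\begin{equation}\label{16}
\begin{gathered}
\partial_t\phi=\pi+iA_0\phi,\qquad\partial_t\pi=\Delta\phi-(m^2+|b|^2+\lambda|\phi|^2)\phi+iA_0\pi,\\
\partial_t^2b-\Delta b=-|\phi|^2b,\qquad\Delta A_0=\im(\phi\bar\pi).
\end{gathered}
\end{equation}
The remaining Maxwell equation $\partial_t\nabla A_0=\im(\phi\overline{\nabla\phi})$ follows, since both sides are radial fields with the same divergence. Put
$$N_k=\|(\phi,b)\|_{H^k}+\|(\pi,\partial_tb)\|_{H^{k-1}} .$$

\begin{prop}\label{local}
The data (\ref{3}) have a unique maximal $H^\infty$ solution of (\ref{16}) on an interval $[0,T)$. It is invariant, and $b$ is tangential. If $T<\infty$, then $N_k(t)\to\infty$ as $t\to T$ for $k>\frac n2+1$.
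\end{prop}

\begin{proof}
Since $n\ge5$, the function $|\xi|^{-2}$ is locally square integrable. Hence
\begin{equation}\label{17}
\|A_0\|_{H^{s+2}}\lesssim\|\phi\bar\pi\|_{H^s}+\|\phi\bar\pi\|_{L^1}.
\end{equation}
For $k>\frac n2+1$ the nonlinearity is thus a polynomial map on $H^k\times H^{k-1}$ obeying tame estimates. The usual Picard iteration applies, and it stays in the symmetry class.
\end{proof}

\begin{prop}\label{morrey}
Let a symmetric solution be defined on $[0,T)$ with $T<\infty$. Assume that for some $\tau>0$
\begin{equation}\label{18}
H(t,R)\le KR^{n-\frac52}\qquad\text{for } T-\tau\le t<T,\ 0<R\le\tau .
\end{equation}
Then the solution extends beyond $T$.
\end{prop}

\begin{proof}
Here constants may depend on the solution. Since $H\le CE_0$, the bound (\ref{18}) holds for all $R>0$. Integrating $\partial_r|\Psi|^2$ and $\partial_rQ=\im(\psi\overline{D_t\psi})$ from $r=0$ gives $|\Psi|^2+|Q|\lesssim rH(t,r)$. With $U=(\phi,\bar\phi,b)$ this means
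$$|U|\lesssim r^{-1/4},\qquad|\partial_rA_0|\lesssim\min(r^{-1/2},r^{2-n}).$$
In particular $A_0$ is bounded.

Next, $\int_{B(x,\rho)}|\pi|^2\lesssim\rho^{n-5/2}$ for every ball. For $|x|\le2\rho$ this is (\ref{18}). Otherwise the integral is $\lesssim(\rho/|x|)^{n-1}H(t,2|x|)$, because $|\pi|$ is radial.

Write $\mathcal C^{-\alpha}=B^{-\alpha}_{\infty,\infty}$ for $\alpha>0$ and $\mathcal C^0=L^\infty$. We have shown that the norms
$$\|U\|_{\mathcal C^{-1/4}},\quad\|U^2\|_{\mathcal C^{-1/2}},\quad\|\pi\|_{\mathcal C^{-5/4}},\quad\|A_0\|_{\mathcal C^0},\quad\|\pi\|_{L^2}$$
are bounded on $[T-\tau,T)$, where $U^2$ denotes any quadratic monomial. Bony's decomposition (see \cite[Section 2.8]{BCD}) gives, for $s>0$ and $\alpha,\beta\ge0$,
$$\|fg\|_{H^s}\lesssim\|f\|_{\mathcal C^{-\alpha}}\|g\|_{H^{s+\alpha}}+\|g\|_{\mathcal C^{-\beta}}\|f\|_{H^{s+\beta}} .$$
Let $k\ge2$. We obtain first $\|\phi\bar\pi\|_{H^{k-5/4}}+\|U^2\|_{H^{k-1/4}}\lesssim N_k$. Then (\ref{17}) gives $\|A_0\|_{H^{k+3/4}}\lesssim N_k$. A second application yields
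$$\|A_0\phi\|_{H^k}+\|A_0\pi\|_{H^{k-1}}+\|U^3\|_{H^{k-1}}\lesssim N_k .$$
By the energy inequality for (\ref{16}) and Gronwall's lemma, $N_k$ stays bounded. Now apply Proposition \ref{local}.
\end{proof}

For $t_0-2\rho\ge0$ and $t_0-\rho<T$ we introduce the quantities
\begin{align*}
\Theta(t_0,\rho)&=\rho^{4-n}H(t_0-2\rho,2\rho),\\
Y(t_0,\rho)&=\rho^{J+\frac12-\kappa}\Big(\int_{t_0-\rho}^{t_0}|L^J\Psi|^2\big|_{u=t_0-2\rho}\,dv\Big)^{1/2},
\end{align*}
and $X=\Theta+Y^2$. They are gauge invariant and involve only times $t\le t_0-\rho$. They are also invariant under scaling, which replaces $m$ by $m\rho$. The quantity $Y$ measures the regularity of the ingoing waves alone.

\begin{theorem}\label{T4}
There is $\delta_0\in(0,1]$ such that every symmetric solution with maximal time $T<\infty$ satisfies $X(T,\rho)\ge\delta_0$ whenever $0<2\rho<T$ and $m\rho\le\delta_0$.
\end{theorem}

\section{Preliminaries}

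In this section we normalize $t_0=0$, $\rho=1$, and assume $m\le1$. The solution is smooth on the time intervals which occur. The first lemma is a version of the classical Morawetz estimate \cite{M}.

\begin{lemma}\label{morawetz}
For $0<\eta\le\frac18$ we have
$$\int_{-2}^{-1/4}H(t,\eta)\,dt\le C\eta\,H(-2,2).$$
\end{lemma}

\begin{proof}
Let $f=r/(r+\eta)$. Then $0\le f\le1$ and $0\le f'\le f/r$. By (\ref{13}),
$$\frac d{dt}\int_0^{-t}f(O-I)\,dr=-2f(O-P)\big|_{r=-t}+\int_0^{-t}\big(f'(I+O-2P)+2fS\big)\,dr .$$
We have $|O-I|\le h$. By (\ref{15}), the time integral of the boundary term is at most $H(-2,2)$ in absolute value. By (\ref{11}), the last integrand is at least $f'h-4m^2f'|\psi|^2$. Also $m^2f'|\psi|^2\le|\psi|^2/r\le P$ for $r\le2$. Integrating over $-2\le t\le-\frac14$ gives $\iint f'h\le CH(-2,2)$. Finally $f'\ge1/(4\eta)$ for $r\le\eta$.
\end{proof}

\begin{lemma}\label{ingoing}
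Let $-6\le u_0<u_1<v_1<0$ and $v_1\ge-1$. Assume that
$$\int_{v_1}^0(I+P)(u,v)\,dv\le B\qquad\text{for }u_0\le u\le u_1 .$$
Then $y(u)=\|L^J\Psi(u,\cdot)\|_{L^2(v_1,0)}$ satisfies
$$y(u)\le2y(u_0)+C(1+B)^JB^{1/2}\qquad\text{for }u_0\le u\le u_1,$$
where $C$ depends also on $u_1,v_1$.
\end{lemma}

\begin{proof}
Choose a gauge in which $L=2\partial_v$. All norms are taken in $v\in(v_1,0)$ at fixed $u$. On this rectangle $r$ is bounded above and below. The hypothesis and (\ref{10}) give
$$\|\Psi\|_{H^1}+\|\Psi\|_{L^\infty}+\|Q\|_{L^2}\lesssim B^{1/2},\qquad\|Q\|_{L^\infty}\lesssim1+B .$$
By (\ref{10}) and the Gagliardo-Nirenberg inequality,
$$\|Q\|_{H^{J-1}}\lesssim\|Q\|_{L^2}+\|\Psi\|_{L^\infty}\|\Psi\|_{H^{J-1}} .$$
Apply $L^{J-1}$ to (\ref{8}),(\ref{9}) and use $[\Lb,L]=2ir^{-2\kappa}Q$. This expresses $\Lb L^J\Psi$ as a sum of terms which are linear or cubic in $\Psi$, or bilinear in $(Q,\psi)$. Each has smooth coefficients and at most $J-1$ derivatives in total, all in the direction $v$. Hence
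$$\|\Lb L^J\Psi\|_{L^2}\lesssim(1+B)\|\Psi\|_{H^{J-1}} .$$
For $0<\sigma\le1$ we have $\|\Psi\|_{H^{J-1}}\le\sigma y+C\sigma^{1-J}\|\Psi\|_{L^2}$. Take $\sigma$ to be a small multiple of $(1+B)^{-1}$. Since $|\partial_u|g||\le\frac12|\Lb g|$, we obtain
$$y'\le\tfrac1{10}y+C(1+B)^JB^{1/2}.$$
The claim follows because $e^{6/10}<2$.
\end{proof}

Take $u_0=-2$, $u_1=-1$, $v_1=-\frac12$ and $B=H(-2,2)$, and recall that $J\ge\kappa+4$. After rescaling we obtain, for $m\rho\le1$ and with no smallness assumption,
\begin{equation}\label{19}
Y(t_0,\tfrac\rho2)\le\tfrac18Y(t_0,\rho)+C\big(1+\Theta(t_0,\rho)\big)^J\Theta(t_0,\rho)^{1/2}.
\end{equation}

The last lemma concerns the linear equation. For $0<\theta\le\frac1{16}$ let
$$\mathcal D=\{-2\le u\le-2\theta,\ -1\le v\le0,\ u<v\}.$$

\begin{lemma}\label{linear}
Let $\Psi$ and $\partial_v\Psi$ be continuous on $\mathcal D$, and let $4\partial_u\partial_v\Psi+r^{-2}\mathsf M\Psi=0$ in the sense of distributions. Assume that
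$$\|\Psi(-2,\cdot)\|^2_{H^J(-1,0)}+\iint_{\mathcal D}\big(|\partial\Psi|^2+r^{-2}|\Psi|^2\big)\le K^2 .$$
Then $\Psi$ is $C^1$ on $\mathcal D\cap\{u\ge-\frac12\}$, and there
$$|\Psi|+r|\partial\Psi|\le CKr^\kappa,$$
with $C$ independent of $\theta$.
\end{lemma}

\begin{proof}
We may assume that $K=1$, that $\Psi$ is scalar and that $\mathsf M=\nu(\nu-1)$. Then $w=r^{-\nu}\Psi$ is a radial $H^1$ solution of the free wave equation in a region of $\R^{1+N}$, $N=2\nu+1$. The axis $r=0$ has zero capacity and is removable. We split $w$ into two parts.

Extend $\Psi(-2,\cdot)$ to $f\in H^J(\R)$, supported in $(-\frac32,1)$ and with $\|f\|_{H^J}\le C$. Let $\Psi_1$ solve the linear equation in $\{u\ge-2\}$, with $\Psi_1=f$ on $u=-2$ and $\Psi_1=0$ for $v\le-\frac32$. On $u=-2$,
$$\partial_t\Psi_1=f'-\frac{\nu(\nu-1)}4\int_{-3/2}^vr^{-2}f\,dv' .$$
By iteration, the trace of $\partial_t^k\Psi_1$ is bounded in $H^{J-k}(-\frac32,2)$. By (\ref{15}), the energies of $\partial_t^k\Psi_1$, $k\le J-1$, are then bounded for $t\le0$. The function $w_1=r^{-\nu}\Psi_1$ satisfies $\Delta w_1=\partial_t^2w_1$. Interior elliptic regularity bounds $\partial_t^kw_1(t)$ in $H^{J-k}(\{r<\frac12\})$ for $-\frac12\le t\le0$. Since $J>\frac N2+3$, the function $w_1$ is bounded in $C^1$ there.

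Let $\zeta(v)$ be smooth, equal to $0$ for $v\le-\frac78$ and to $1$ for $v\ge-\frac34$. Extend $\Psi_2=\zeta(\Psi-\Psi_1)$ by zero to the region $\{u<-2\theta,\ v<0\}$, which contains the past of each of its points. Both $\Psi_2$ and $\partial_v\Psi_2$ vanish on $u=-2$, so
$$4\partial_u\partial_v\Psi_2+\nu(\nu-1)r^{-2}\Psi_2=4\zeta'\,\partial_u(\Psi-\Psi_1)\,1_{\{u>-2\}} .$$
Thus $w_2=r^{-\nu}\Psi_2$ is the retarded solution for a source which is bounded in $L^2(\R^{1+N})$ and supported in $\{-2\le u\le v\le-\frac34\}$. If $(t',x')$ lies in this set and $t-|x|\ge-\frac12$, then $t-t'\ge|x-x'|+\frac14$. The fundamental solution is smooth in the interior of the light cone. Hence $w_2$ is bounded in $C^1$ on $\mathcal D\cap\{u\ge-\frac12\}$.

On this set $w=w_1+w_2$. Since $\nu\ge\kappa$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T4}}

The main step is the following decay estimate. Its constant is independent of $\theta$.

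\begin{prop}\label{decay}
There is $C_0$ such that for every $0<\theta\le\frac1{16}$ there exists $\delta>0$ with the following property. If a symmetric solution is smooth for $t_0-2\rho\le t\le t_0-\theta\rho$, and if $X(t_0,\rho)\le\delta$ and $m\rho\le\delta$, then
$$\Theta(t_0,\theta\rho)\le C_0\theta^2X(t_0,\rho).$$
\end{prop}

\begin{proof}
Normalize $t_0=0$, $\rho=1$. If $X(0,1)=0$, the claim follows from (\ref{15}). Suppose that it fails for some $\theta$. Then there are solutions with masses $m_j\to0$ and $X_j(0,1)=\delta_j^2\to0$ such that
\begin{equation}\label{20}
\hat H_j(-2\theta,2\theta)>C_0\theta^{n-2}.
\end{equation}
Here a hat means that $\Psi_j,Q_j$ are divided by $\delta_j$, and $I_j,O_j,P_j,H_j$ by $\delta_j^2$. All normalized fluxes and energies in the cone $\{v\le0,\ t\ge-2\}$ are at most $1$.

\medskip
\noindent{\bf Step 1: the limit.} On $\mathcal D$ choose the gauge in which $A_v=0$, and $A_u=0$ on $v=0$. Then $L=2\partial_v$, $\Lb=2(\partial_u-iA_u)$ and $|\partial_vA_u|=\frac12|E|$. The flux bound shows that $A_u=O(\delta_j)$ on compact subsets of $\mathcal D$.

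Each compact subset is covered by finitely many rectangles $[-2,u_1]\times[v_1,0]$ contained in $\mathcal D$. On such a rectangle we have the following bounds, uniformly in $j$.
\begin{itemize}
\item $\hat\Psi_j$ is bounded in $L^\infty_uH^J_v$, by Lemma \ref{ingoing}.
\item $\partial_u\hat\Psi_j$ is bounded in $L^\infty_vL^2_u$, by the flux bound.
\item $\hat Q_j$ is bounded. By (\ref{10}), $\partial_v\hat Q_j$ and $\partial_u\hat Q_j$ are $O(\delta_j)$ in $L^\infty$ and in $L^\infty_vL^2_u$, respectively.
\item $\partial_u\partial_v\hat\Psi_j$ is bounded, by (\ref{8}),(\ref{9}).
\end{itemize}
Along a subsequence, $\hat\Psi_j\to\Psi$ and $\partial_v\hat\Psi_j\to\partial_v\Psi$ locally uniformly on $\mathcal D$. Also $\hat Q_j$ tends locally uniformly to a constant. This constant is zero, because $\iint_{\mathcal D}r^{-2\kappa}\hat Q_j^2$ is bounded and $\mathcal D$ reaches the axis.

The limit solves $4\partial_u\partial_v\Psi+r^{-2}\mathsf M\Psi=0$. By weak lower semicontinuity it satisfies the hypotheses of Lemma \ref{linear}, with $K$ independent of $\theta$. Let $I,O,P,H$ be its densities and energy, where $P=r^{-2}\langle\mathsf M\Psi,\Psi\rangle$. Then
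\begin{equation}\label{21}
\hat I_j\to I,\quad\hat P_j\to P\quad\text{locally uniformly on }\mathcal D .
\end{equation}
We do not claim that $\hat O_j$ converges. By Lemma \ref{linear}, the energy density of the limit is at most $Cr^{n-3}$ for $u\ge-\frac12$. Hence
\begin{equation}\label{22}
H(-2\theta,2\theta)\le C_1\theta^{n-2},
\end{equation}
with $C_1$ independent of $\theta$ and of the sequence.

\medskip
\noindent{\bf Step 2: no additional energy remains in the cone.} Fix $0<\eta\le\frac18$. By Lemma \ref{morawetz} there are times $t_j\in[-\frac38,-\frac14]$ with $\hat H_j(t_j,\eta)\le C\eta$. We may assume that $t_j\to t_*$. Put $u_j=t_j-\eta\in[-\frac12,-\frac14]$ and $u_*=t_*-\eta$.

Follow the outgoing ray from $(t,r)=(t_j,\eta)$ to the cone $v=0$. Then follow this cone to $(t,r)=(-2\theta,2\theta)$. By (\ref{15}),
$$\hat H_j(-2\theta,2\theta)=\hat H_j(t_j,\eta)+\int_{t_j+\eta}^0(\hat I_j+\hat P_j)(u_j,v)\,dv-\int_{u_j}^{-4\theta}(\hat O_j+\hat P_j)(u,0)\,du .$$
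Both paths lie in a fixed compact subset of $\mathcal D$. The first integral converges by (\ref{21}). On $v=0$ we have $\hat O_j=4|\partial_u\hat\Psi_j|^2$, so the second integral is lower semicontinuous. Therefore
\begin{align*}
\limsup_j\hat H_j(-2\theta,2\theta)&\le C\eta+\int_{t_*+\eta}^0(I+P)(u_*,v)\,dv-\int_{u_*}^{-4\theta}(O+P)(u,0)\,du\\
&=C\eta+H(-2\theta,2\theta)-H(t_*,\eta)\\
&\le C\eta+C_1\theta^{n-2}.
\end{align*}
The equality is (\ref{15}) for the limit, which is a $C^1$ solution in $u\ge-\frac12$. The last inequality is (\ref{22}). For $C_0=2C_1$ and small $\eta$ this contradicts (\ref{20}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\theta=2^{-k}$ with $k\ge4$, and let $X=X(t_0,\rho)$. Assume that $X$ and $m\rho$ are small, depending on $k$, and that $t_0-\theta\rho<T$. Then
$$\Theta(t_0,2^{-i}\rho)\le C4^{-i}X\le1\qquad\text{for }0\le i\le k .$$
For $i\ge4$ this is Proposition \ref{decay}, and for $i<4$ it follows from (\ref{15}). Inserting it into (\ref{19}) gives $Y(t_0,\theta\rho)\le C\theta X^{1/2}$. Thus $X(t_0,\theta\rho)\le C_2\theta^2X$, with $C_2$ independent of $k$.

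Fix $k$ so that $C_2\theta^{1/2}\le1$. We obtain $\delta_0\in(0,1]$ such that
\begin{equation}\label{23}
X(t_0,\theta\rho)\le\theta^{3/2}X(t_0,\rho)\quad\text{if }X(t_0,\rho)\le\delta_0,\ m\rho\le\delta_0,\ t_0-\theta\rho<T .
\end{equation}

Suppose now that $X(T,\rho)<\delta_0$, where $2\rho<T$ and $m\rho\le\delta_0$. By continuity there is $0<\tau<\rho$ such that $X(t_0,\rho)<\delta_0$ for $|t_0-T|\le\tau$. Let $T-\tau\le t<T$ and $0<R\le\tau$, and put $t_0=t+R$. Let $i$ be the largest integer with $\rho':=\theta^i\rho\ge R$. Then $t_0-\rho'\le t<T$, so (\ref{23}) can be applied $i$ times. By (\ref{15}),
$$H(t,R)\le H(t_0-2\rho',2\rho')\le\delta_0\,\rho'^{\,n-4}(\rho'/\rho)^{3/2}\le C\rho^{-3/2}R^{n-\frac52}.$$
By Proposition \ref{morrey} the solution extends beyond $T$, which is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In this section $C_*$ denotes constants which may depend on the solution.

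\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\rho_0\le T/4$ with $m\rho_0\le\delta_0$. Put $\rho_k=2^{-k}\rho_0$, $\Theta_k=\Theta(T,\rho_k)$, $Y_k=Y(T,\rho_k)$ and $q=1/(J+\frac12)$. Raising (\ref{19}) to the power $q$ gives
$$Y_{k+1}^q\le8^{-q}Y_k^q+C(\Theta_k^{q/2}+\Theta_k).$$
Summing in $k$,
$$\sum_{k<K}Y_k^q\le C_*+C\sum_{k<K}(\Theta_k^{q/2}+\Theta_k).$$
By Theorem \ref{T4}, $\Theta_k^{q/2}+Y_k^q\ge\delta_0^{q/2}$ for every $k$. Consequently
$$\delta_0^{q/2}K\le C_*+C\sum_{k<K}(\Theta_k^{q/2}+\Theta_k)\le C_*+\tfrac12\delta_0^{q/2}K+C\sum_{k<K}\Theta_k,$$
where we used Young's inequality. Hence
\begin{equation}\label{24}
\sum_{k<K}\Theta_k\ge cK-C_* .
\end{equation}

It remains to remove the boundary terms in (\ref{14}). Since $d^*d\ge2(n-2)$ on $\mathcal V$,
$$R^{n-4}|a(R)|^2\le C\int_0^R\big(r^{n-5}|a|^2+r^{n-3}|\partial_ra|^2\big)\,dr\le C\int_{|x|<R}e\,dx .$$
Put $s_k=2\rho_k$ and $g_k=s_k|\phi(T-s_k,s_k)|$. We conclude that $\Theta_k\le C(\mathcal E(s_k)+g_k^2)$.

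The usual energy identity gives
$$\frac d{ds}\int_{|x|<s}e(T-s,x)\,dx\ge c\,s^{n-1}|\Lb\phi(T-s,s)|^2 .$$
Integrate $|\partial_s|\phi(T-s,s)||\le|\Lb\phi|$ from $s_{k+1}$ to $s_k$ and use the Cauchy-Schwarz inequality. This yields $g_{k+1}\le\frac12g_k+C\mathcal E(s_k)^{1/2}$, and so
$$\sum_{k<K}g_k^2\le C_*+C\sum_{k<K}\mathcal E(s_k).$$
Finally $s^{n-4}\mathcal E(s)$ is nondecreasing, so $\mathcal E(s_k)\le C\int_{s_k}^{2s_k}\mathcal E(s)\frac{ds}s$. Together with (\ref{24}) this proves (\ref{4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $T-t\le s\le T$, the energy inequality read backwards in time gives
$$\int_{|x|<s}e(T-s,x)\,dx\le\int_{|x|<2s}e(t,x)\,dx .$$
Therefore
$$\int_{T-t}^T\mathcal E(s)\frac{ds}s\le\int e(t,x)\int_{\max(T-t,|x|/2)}^\infty s^{3-n}\,ds\,dx\le C\int\frac{e(t,x)\,dx}{(T-t+|x|)^{n-4}},$$
and (\ref{5}) follows from (\ref{4}).

Let $\lambda=0$ and $\sigma=1/(1+m)$. The region $|x|>\sigma$ contributes at most $\sigma^{4-n}E_0$ to (\ref{5}). So we may restrict the integral to $|x|<\sigma$, after decreasing $c$. By Hardy's inequality and $|\nabla|\phi||\le|D\phi|$,
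$$m^2\int_{|x|<\sigma}\frac{|\phi|^2}{|x|^{n-4}}\,dx\le\int\frac{|\phi|^2}{|x|^{n-2}}\,dx\le C\int\frac{|D\phi|^2}{|x|^{n-4}}\,dx .$$
Now (\ref{6}) follows from the fractional Hardy inequality $\||x|^{2-\frac n2}f\|_{L^2}\le C\|f\|_{\dot H^{n/2-2}}$.

For (\ref{7}), H\"older's inequality gives, for $t$ close to $T$,
$$c\,|\log(T-t)|\le C\|e(t)\|_{L^{n/4}(|x|<\sigma)}\,|\log(T-t)|^{1-\frac4n}.$$
By Sobolev's inequality,
$$m\|\phi\|_{L^{n/2}(|x|<\sigma)}\le C\|\phi\|_{L^n}\le C\|D\phi\|_{L^{n/2}} .$$
Hence $\|e(t)\|_{L^{n/4}(|x|<\sigma)}\le C\|(D\phi,F)(t)\|_{L^{n/2}}^2$, which proves (\ref{7}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $2R\le T<\infty$, and put $\rho=T/4$. After normalizing to $t_0=0$ and $\rho=1$, the data are given at $t=-4$ and are supported in $r\le2$. By finite speed of propagation, $\Psi=0$ for $u\le-6$. All fluxes are at most $B=CE_0T^{4-n}$.

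Apply Lemma \ref{ingoing} with $u_0=-6$, $u_1=-2$ and $v_1=-1$. It gives $Y(T,\rho)\le C(1+B)^JB^{1/2}$. Also $\Theta(T,\rho)\le B$. By Theorem \ref{T4}, $B$ is therefore bounded below by a positive constant. This means that $T\le CE_0^{1/(n-4)}$.
\end{proof}

\end{document}
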